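\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title{Stembridge codes for all root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cohomology of the toric variety of Weyl chambers is a permutation representation of the Weyl group. Stembridge, who proved this, asked for a basis that the group permutes. In type $A$, Liao gave such a basis indexed by Stembridge codes. We define codes and construct the corresponding basis for every root system. In the classical types the basis is homogeneous, which shows that the representation is a graded permutation representation in type $D$. In the exceptional types no homogeneous basis exists. There we complete a homogeneous family by twisted Chern classes attached to a short list of points of a torus. As a consequence, a simplicial toric variety with a proper action of an irreducible Weyl group has a homogeneous permutation basis exactly when the group is classical.
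\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be a root system of rank $n$ with Weyl group $W$. The Weyl chambers form a complete simplicial fan $\Delta_\Phi$, and $W$ acts on the cohomology of the associated toric variety $X_\Phi$. Stembridge \cite{Ste94} proved that $H^*(X_\Phi;\Q)$ is a permutation representation. His proof compares characters type by type and uses a computer for the exceptional groups. The result is graded in types $A$ and $B$ and ungraded in the others (see also the summary in \cite{Bro}). He then asked for a basis that $W$ actually permutes \cite[Problem 11.2]{Ste94}.

In type $A$, Liao \cite{Liao22,Liao24} showed that the monomial basis of Feichtner and Yuzvinsky \cite{FY} answers the question, and he matched it equivariantly with the codes of \cite{Ste92}. Other bases in type $A$ are due to Cho, Hong and Lee \cite{CHL} and to Lin \cite{Lin}. Angarone, Nathanson and Reiner \cite{ANR} treated Chow rings of all matroids. Type $B$ is covered by Nathanson's basis for multipermutohedral Chow rings \cite{Nat}; see also \cite{CDLR}. Recently Gui, Qin, Shen and Xiong \cite{GQSX} proved that the cohomology of any smooth projective toric variety is an ungraded permutation representation of any finite group of fan automorphisms. Their permuted set comes from a Morse approximation of a Laurent polynomial. It is not described explicitly and carries no grading. We know of no earlier explicit basis in types $D$, $E$ or $F$, and of no earlier proof that the grading can be respected in type $D$.

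In this paper we extend Liao's theorem to every root system (Theorem \ref{thm:main}). We define a $W$-set $\C(\Phi)$ of \emph{codes} and an equivariant bijection from it to a basis of $H^*(X_\Phi)$. For classical $\Phi$ the codes are marked words, and the basis is rational and homogeneous. The construction starts from the smallest orbit polytope of $W$ and reaches $\Delta_\Phi$ by blow-ups and flips. For the simplex this is Procesi's method \cite{Pro}. The flips are what allow it to work in types $D$ and $E$.

For exceptional $\Phi$ a homogeneous permutation basis cannot exist. The blow-ups and flips still account for most of the cohomology, and they leave a \emph{core} with at most $21$ orbits. For the core we take from \cite{GQSX} the idea of using critical points of an invariant Laurent polynomial. We list the required points, and we prove that a closed formula turns them into a basis. All computations can be checked by hand. Finally, we settle the graded form of Stanley's question \cite[Question 11.1]{Ste94} for proper actions of irreducible Weyl groups (Corollary \ref{cor:proper}).

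\section{Classical story: simplices and cross-polytopes}

\subsection{The $W$-module structure on $H^*(X_\Phi)$}

A \emph{fan} will be a complete simplicial rational fan $\Sigma$ in a vector space $V$, with a nonzero rational vector chosen on each ray. We identify a cone with its set of vectors. Put
\[
H(\Sigma)=\Q[x_\rho]\Big/\Big\langle \prod_{\rho\in A}x_\rho\ (A\notin\Sigma),\quad \sum_\rho\theta(\rho)x_\rho\ (\theta\in V^*)\Big\rangle .
\]
By \cite{Dan}, $H(\Sigma)$ is equivariantly isomorphic to $H^*(X_\Sigma;\Q)$, with degree $j$ corresponding to $H^{2j}$. It satisfies Poincar\'e duality, and its dimension is the number of maximal cones. Rescaling a vector only rescales its variable.

For a cone $A$, let $\Sigma/A$ be the image of its link in $V/\operatorname{span}A$. There is a surjective restriction map $H(\Sigma)\to H(\Sigma/A)$ whose kernel is the annihilator of $\prod_{\rho\in A}x_\rho$. The ring of a product of fans is the tensor product of their rings, so it suffices to treat irreducible $\Phi$.

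\subsection{Blow-ups and flips}\label{sec:moves}

Let $A$ be a cone of $\Sigma$ with $a=|A|\ge2$, and let $v=\sum_{\rho\in A}\rho$. The \emph{blow-up} at $A$ is the star subdivision $\widetilde\Sigma$ with new vector $v$. The injective pullback $p^*:H(\Sigma)\to H(\widetilde\Sigma)$ sends $x_\rho$ to $x_\rho+x_v$ for $\rho\in A$ and fixes the other variables. For $j\ge1$ and a polynomial $h$ in the variables of the link of $A$, the product $x_v^jh$ depends only on the class of $h$ in $H(\Sigma/A)$. The first lemma is the usual blow-up formula. We recall its proof because we need the notation.

\begin{lem}\label{lem:blow}
With $L=\Sigma/A$, we have $H(\widetilde\Sigma)=p^*H(\Sigma)\oplus\bigoplus_{j=1}^{a-1}x_v^jH(L)$, and each summand $x_v^jH(L)$ is a copy of $H(L)$.
\end{lem}

\begin{proof}
Let $E=\widetilde\Sigma/\{v\}$, and let $\tau\in H(E)$ be the restriction of $x_v$. For $\rho\in A$, use a linear form that is $1$ on $\rho$ and $0$ on the rest of $A$. It shows that $x_\rho+\tau$ lies in the image of $H(L)$. Hence $p^*H(\Sigma)$ restricts into this image, and $\tau$ generates $H(E)$ over $H(L)$. The relation $\prod_{\rho\in A}x_\rho=0$ is monic of degree $a$ in $\tau$. Since $\dim H(E)=a\dim H(L)$, the powers $1,\tau,\dots,\tau^{a-1}$ form a basis over $H(L)$.

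Restricting a relation $p^*h+\sum_jx_v^jh_j=0$ to $E$ now gives $h_j=0$ for all $j$, and then $h=0$. Counting maximal cones finishes the proof.
\end{proof}

Suppose next that the link of $A$ is the join of a complex $L$ with two isolated vertices $\beta,\beta'$, and that $v$ is a combination of $\beta,\beta'$ with positive coefficients. Put $B=\{\beta,\beta'\}$. The \emph{flip} at $A$ replaces $A*\partial B*L$ by $\partial A*B*L$, giving a fan $\Sigma'$. We regard $L$ as a fan in $V/\operatorname{span}(A\cup B)$.

After rescaling $\beta$ and $\beta'$, the fan $\widetilde\Sigma$ is also the blow-up of $\Sigma'$ at $B$. Call the pullback $q^*$. By Lemma \ref{lem:blow},
\[
H(\widetilde\Sigma)=q^*H(\Sigma')\oplus x_vH(\Sigma'/B).
\]
The pushforward $q_*$ is the projection onto the first summand. Thus
\begin{equation}\label{eq:push}
q_*(q^*h+x_v\,q^*h')=h\qquad\text{for all }h,h'\in H(\Sigma').
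\end{equation}

\begin{lem}\label{lem:flip}
The map $q_*$ sends $p^*H(\Sigma)\oplus\bigoplus_{j=2}^{a-1}x_v^jH(L)$ isomorphically onto $H(\Sigma')$.
\end{lem}

\begin{proof}
Rescale so that $v=\beta+\beta'$. Now $E=\partial A*\partial B*L$. Let $y$ be the variable of one element of $A$, and let $z=x_\beta$. As in the previous proof, $H(E)$ is free over $H(L)$ with basis $y^iz^k$, where $i<a$ and $k<2$. Modulo the maximal ideal of $H(L)$ we have
\[
y^a=z^2=0,\qquad \tau=-y-z .
\]
The subring $H(\Sigma/A)$ is spanned over $H(L)$ by $1,z$, and $H(\Sigma'/B)$ is spanned by the powers of $y$.

We claim that the elements $\tau^j$ $(2\le j\le a-1)$ and $\tau y^i$ $(0\le i\le a-1)$ form an $H(L)$-basis of $H(E)/H(\Sigma/A)$. By Nakayama's lemma we may work modulo the maximal ideal. Up to sign, we then get $y$ in degree $1$ and $y^{a-1}z$ in degree $a$. In degree $j$ with $2\le j\le a-1$ we get $y^j+jy^{j-1}z$ and $y^j+y^{j-1}z$, which are independent. This proves the claim.

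An element of the kernel of our map gives a relation
\[
p^*h+\sum_jx_v^jk_j=x_v\sum_iy^ig_i\qquad\text{with } k_j,g_i\in H(L).
\]
Restrict it to $E$. The claim gives $k_j=g_i=0$, so $h=0$. The flip adds $(a-2)\dim H(L)$ maximal cones, so the dimensions agree.
\end{proof}

Both lemmas, with the same proofs, apply simultaneously to a family of cones $A$ no two of which lie in a common maximal cone. The resulting maps are equivariant for any group preserving the family.

We always use the lemmas in the following setting. A group $G$ permutes the vertices of a polytope $Q$, and we call these vectors \emph{old}. At each stage we list the maximal cones up to $G$. We then blow up or flip along the orbit of a set $A$ of old vectors, where no maximal cone has more than $|A|$ old vectors. So no maximal cone contains two members of the orbit. With the representatives we choose, the maximal cones containing $A$ are the translates, under the stabilizer of $A$, of the listed cones containing $A$. The transpositions of $A$ are induced by reflections in $G$ that fix the other vectors of these cones. The new list is therefore obtained by deleting the last element of $A$ and inserting $v$ (for a blow-up) or the missing element of $B$ (for a flip).

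\subsection{Signed codes and bases in types $B$ and $D$}

A \emph{Stembridge code} of length $n$ is a word in the letters $0,1,\dots,m$ in which each $j\in[m]$ occurs at least twice, together with integers $f(j)$ satisfying $1\le f(j)<\#\{\text{occurrences of }j\}$.

In type $A$, take $Q$ to be a simplex and blow up its proper faces in order of decreasing dimension. Each link is a smaller Weyl fan of type $A$. Lemma \ref{lem:blow} then gives, up to sign, Liao's basis indexed by Stembridge codes. We turn to the cross-polytope.

\begin{defi}
A \emph{signed code} is a Stembridge code together with a sign at each nonzero position and a set $Z$ of positions of zeros, which we call \emph{circled}. Its \emph{index} is $|Z|+\sum_jf(j)$. Signed permutations act by permuting positions and changing the signs at nonzero positions. Let $\C(B_n)=\C(C_n)$ be the set of signed codes of length $n$.

For $n\ge2$, the set $\C(D_n)$ consists of the signed codes satisfying (D1) and (D2), modulo the identification (D3).
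\begin{itemize}
\item[(D1)] If there is exactly one zero, then it is not circled and $f(m)\ge2$.
\item[(D2)] If there are exactly two zeros, then both or neither are circled.
\item[(D3)] If there is no zero and $m$ occurs exactly twice, we identify the code with the one obtained by reversing the signs of both letters $m$.
\end{itemize}
\end{defi}

A \emph{signed set} is a subset $S$ of $\{\pm1,\dots,\pm n\}$ containing no pair $\pm i$. Write $e_S=\sum_{i\in S}e_i$, where $e_{-i}=-e_i$. The cones of $\Delta_{B_n}$ are the chains of nonempty signed sets. Let $x_S$ be the variable of $e_S$, and let
\[
y_i=\sum_{S\ni i}x_S=\sum_{S\ni-i}x_S .
\]
For a signed code $c$, let $S_j$ be the signed set of positions of the letters $1,\dots,j$, and put
\[
\mu(c)=x_{S_1}^{f(1)}\cdots x_{S_m}^{f(m)}\prod_{i\in Z}y_i\in H(\Delta_{B_n}).
\]
The following result is contained in \cite{Nat}.

\begin{prop}\label{prop:B}
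The classes $\mu(c)$, $c\in\C(B_n)$, form a basis of $H(\Delta_{B_n})$ permuted by $W(B_n)$.
\end{prop}

\begin{proof}
Start with the face fan of $Q=\conv(\pm e_i)$. Its ring is $\Q[y_1,\dots,y_n]/\langle y_i^2\rangle$. Blow up the faces $S$ with $|S|=n,n-1,\dots,2$, in this order. When $S$ is treated, its link is $\Delta_{B_{n-|S|}}$ on the remaining coordinates. Later pullbacks fix every $x_T$ with $|T|\ge2$. After multiplication by $x_S$, the class $y_i$ of the link agrees with $y_i$. Now apply Lemma \ref{lem:blow} and induct on $n$.
\end{proof}

The fan $\Delta_{D_n}$ has the vectors $e_S$ with $|S|\ne n-1$, and it is also stable under $W(B_n)$. Each signed set $R$ of size $n-1$ lies in two signed sets $T,T'$ of size $n$, and $e_R=\frac12(e_T+e_{T'})$. Blowing up all the cones $\{e_T,e_{T'}\}$ gives $\Delta_{B_n}$. Let $\pi_*:H(\Delta_{B_n})\to H(\Delta_{D_n})$ be the pushforward, which is computed by \eqref{eq:push}.

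\begin{thm}\label{thm:D}
For $n\ge2$, the map $c\mapsto\pi_*\mu(c)$ is a bijection from $\C(D_n)$ to a basis of $H(\Delta_{D_n})$. It respects the actions of $W(B_n)$ and takes the index to the degree.
\end{thm}

\begin{proof}
For $n=2$ the variety is $\mathbb P^1\times\mathbb P^1$. The four codes give $1$, the two classes $x_T=x_{-T}$, and the nonzero top class $\pi_*(y_1y_2)$.

Let $n\ge3$, and start again from the cross-polytope. Blow up its facets. Up to $W(B_n)$, the only maximal cone is now $\{e_1,\dots,e_{n-1},\beta\}$ with $\beta=e_{[n]}$. The link of $\{e_1,\dots,e_{n-1}\}$ consists of $\beta$ and $\beta'=\beta-2e_n$, so we may flip along the orbit of this face. Call the resulting fan $\Sigma'$. Its maximal cones are the translates of $\{e_1,\dots,e_{n-2},\beta,\beta'\}$. By Lemmas \ref{lem:blow} and \ref{lem:flip}, a basis of $H(\Sigma')$ is obtained by applying $q_*$ to
\begin{equation}\label{eq:first}
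\prod_{i\in Z}y_i\ \ (Z\subseteq[n]),\qquad x_T^j\ \ (|T|=n,\ 1\le j\le n-1),\qquad x_R^j\ \ (|R|=n-1,\ 2\le j\le n-2).
\end{equation}
These are the monomials of the codes in $\C(D_n)$ with $m=0$ or $|S_1|\ge n-1$.

Next blow up the faces $S$ with $|S|=n-2,\dots,2$. Just before step $k$, the maximal cones are the translates of
\[
\{e_1,\dots,e_k,\ e_{[k+1]},\dots,e_{[n-2]},\ \beta,\beta'\}.
\]
So the link of $S$ is $\Delta_{D_{n-|S|}}$, and the final fan is $\Delta_{D_n}$. The same blow-ups turn $\widetilde\Sigma$ into $\Delta_{B_n}$. Their pullbacks fix each $x_R$ with $|R|=n-1$, so by \eqref{eq:push} they carry $q_*$ to $\pi_*$. Hence the classes \eqref{eq:first} contribute their images under $\pi_*$.

By Lemma \ref{lem:blow} and induction, the basis is completed by the classes $x_S^j\,\pi'_*\mu(c')$. Here $1\le j<|S|$, $c'\in\C(D_{n-|S|})$, and $\pi'$ is the corresponding map for the link. We have $\pi^*x_S=x_S$, and multiplication by $x_S$ turns the formula for $\pi^*$ into the formula for $\pi'^*$. So \eqref{eq:push} gives
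\[
x_S^j\,\pi'_*\mu(c')=\pi_*\big(x_S^j\mu(c')\big).
\]
The right side runs over the classes of the codes in $\C(D_n)$ with $2\le|S_1|\le n-2$. Equivariance and the statement about degrees are clear from the formula.
\end{proof}

\begin{exa}
For $D_4$ the codes are distributed as follows.
\[
\begin{array}{l|ccccc}
\text{letters}\ \backslash\ \text{index}&0&1&2&3&4\\\hline
0000&1&4&6&4&1\\
1100&&24&&24&\\
1110&&&32&&\\
1111&&16&16&16&\\
1122&&&48&&
\end{array}
\]
The column sums $1,44,102,44,1$ are the Eulerian numbers of type $D_4$.
\end{exa}

\begin{rem}
Theorem \ref{thm:D} has no integral version for $n\ge4$. If $H^2(X_{D_n};\mathbb Z)$ were a permutation lattice, then the generic torus of the adjoint group of type $D_n$ would be stably rational. This is ruled out in \cite{CK}.
\end{rem}

\section{Exceptional story: Gosset polytopes}

From now on coefficients are complex. Through Section \ref{sec:crit}, $\Phi$ is exceptional. We number the simple roots as in \cite{Bou} and write $P$ for the weight lattice. The following obstruction goes back to \cite{Ste94}.

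\begin{prop}\label{prop:no}
If $\Sigma$ is any $W$-stable fan in the reflection representation, then $H(\Sigma)$ has no homogeneous basis permuted by $W$.
\end{prop}

\begin{proof}
A Coxeter element $w$ fixes no nonzero vector, so it stabilizes no nonzero cone. Its graded trace on the Stanley--Reisner ring is therefore $1$. That ring is isomorphic to $H(\Sigma)\otimes\operatorname{Sym}V^*$ as a graded module, so the graded trace on $H(\Sigma)$ is $\det(1-tw)$. For $G_2,F_4,E_6,E_7,E_8$ this equals
\begin{gather*}
1-t+t^2,\qquad 1-t^2+t^4,\qquad 1+t-t^3+t^5+t^6,\\
(1+t)(1-t^3+t^6),\qquad 1+t-t^3-t^4-t^5+t^7+t^8 ,
\end{gather*}
respectively. Each of these has a negative coefficient.
\end{proof}

\subsection{From the smallest orbit polytope to the Weyl fan}

Let $\omega=\omega_1,\omega_4,\omega_n$ in types $G_2,F_4,E_n$ respectively, and let $Q=\conv(W\omega)$. The faces of $Q$ are the translates of $\conv(W_I\omega)$, where $I$ is empty or is a connected subdiagram containing the node of $\omega$ \cite[\S3.1]{Vin}. The stabilizer of a face is the stabilizer of its barycenter. Define vertices of $Q$ by
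\[
\begin{array}{ll}
G_2:& v_1=\omega_1,\quad v_2=\omega_2-\omega_1;\\[2pt]
F_4:& v_1=\omega_4,\quad v_2=\omega_3-\omega_4,\quad v_3=\omega_2-\omega_3;\\[2pt]
E_n:& v_1=\omega_n,\quad v_k=\omega_{n+1-k}-\omega_{n+2-k}\ \ (2\le k\le n-3),\quad v_{n-2}=\omega_2+\omega_3-\omega_4,\\
& v_{n-1}=\omega_1+\omega_2-\omega_3,\quad v_n=\omega_2-\omega_1,\quad v'=\omega_3-\omega_2 .
\end{array}
\]
Put $U_k=\{v_1,\dots,v_k\}$, and in type $E_n$ put $U'=U_{n-2}\cup\{v'\}$. Every proper face of $Q$ is either a translate of one of these simplices or a cross-polytope facet. Such facets occur in types $F_4$ and $E_n$, where they form one orbit. In the standard one, opposite vertices sum to $\gamma=\omega_1$. In type $E_n$, for instance, $v_{n-1}+v'=\gamma$.

Let $\Sigma_0$ be the face fan of $Q$, with the cone over each cross-polytope subdivided by the corresponding vector of $W\gamma$. In type $G_2$ we read $W\gamma$ as the empty set. Up to $W$, the maximal cones of $\Sigma_0$ are
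\begin{equation}\label{eq:cones}
G_2:\ U_2;\qquad F_4:\ U_3\cup\{\omega_1\};\qquad E_n:\ U_n,\quad U_{n-1}\cup\{\omega_1\},\quad U'\cup\{\omega_1\}.
\end{equation}
In Table \ref{tab:moves} we write $E_5=D_5$, $E_4=A_4$ and $E_3=A_2\times A_1$.

\begin{table}[ht]
\[
\begin{array}{c|l|c|l|c|c|c}
\Phi&A&\text{sum of }A&\text{move}&\Phi_A&\text{exponents }j&J_A\\\hline
G_2&U_2&\omega_2&\text{blow-up}&\emptyset&1&\text{all}\\\hline
F_4&U_3&\omega_2&\text{blow-up}&A_1&1,2&\text{all}\\
&U_2&\omega_3&\text{blow-up}&A_2&1&\text{all}\\\hline
E_n&U_n&3\omega_2&\text{blow-up}&\emptyset&1,\dots,n-1&j\ge3\\
&U_{n-1}&\omega_1+2\omega_2&\text{flip}&\emptyset&2,\dots,n-2&j\ge3\\
&U'&2\omega_3&\text{blow-up}&A_1&1,\dots,n-2&j\ge2\\
&U_{n-2}&\omega_2+\omega_3&\text{flip}&A_1&2,\dots,n-3&\text{all}\\
&U_k\ (k=n-3,\dots,2)&\omega_{n+1-k}&\text{blow-up}&E_{n-k}&1,\dots,k-1&\text{all}
\end{array}
\]
\caption{The moves from $\Sigma_0$ to $\Delta_\Phi$. The last column is used in Section \ref{sec:core}.}\label{tab:moves}
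\end{table}

\begin{prop}\label{prop:tower}
Performed in order along their $W$-orbits, the moves in Table \ref{tab:moves} turn $\Sigma_0$ into $\Delta_\Phi$. At the move $A$, the fan $L$ is $\Delta_{\Phi_A}$. Hence the maps of Lemmas \ref{lem:blow} and \ref{lem:flip} compose to an isomorphism of graded $W$-modules
\begin{equation}\label{eq:iota}
\iota:\ H(\Sigma_0)\oplus\bigoplus_A\bigoplus_j\Ind_{W_A}^W\,x_A^j\,H(\Delta_{\Phi_A})\ \longrightarrow\ H(\Delta_\Phi).
\end{equation}
Here $A$ and $j$ run over the rows and exponents of the table, $x_A$ is the variable of the sum of $A$, and $W_A$ is the stabilizer of $A$.
\end{prop}

\begin{proof}
We follow the maximal cones as in Section \ref{sec:moves}, writing unions as concatenations and ignoring positive scalars. Consider type $E_n$.

The first blow-up leaves the cones $U_{n-1}\omega_2$, $U_{n-1}\omega_1$ and $U'\omega_1$. The stabilizer of $U_{n-1}$ fixes $\omega_1$ and $\omega_2$, so these two vectors form its link. The sum of $U_{n-1}$ is $\omega_1+2\omega_2$, so we can flip. This leaves $U_{n-2}\omega_1\omega_2$ and $U'\omega_1$.

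The link of $U'$ is the pair $\omega_1,s_1\omega_1$. Blowing up $U'$ leaves $U_{n-2}\omega_1\omega_2$ and $U_{n-2}\omega_1\omega_3$. The link of $U_{n-2}$ is now the join of the pair $\omega_2,\omega_3$ with the pair $\omega_1,s_1\omega_1$. The sum of $U_{n-2}$ is $\omega_2+\omega_3$, so we can flip. This leaves $U_{n-3}\omega_1\omega_2\omega_3$.

Just before $U_k$ is blown up, the only cone is $U_k\omega_1\cdots\omega_{n-k}$. The set $U_k$ spans the same space as $\omega_{n-k+1},\dots,\omega_n$, and its stabilizer is $\mathfrak S_k\times W(E_{n-k})$. So its link is $\Delta_{E_{n-k}}$. After the last step the only cone is the fundamental chamber.

In type $F_4$ the successive cones are $U_3\omega_1$, $U_2\omega_1\omega_2$ and $U_1\omega_1\omega_2\omega_3$. In type $G_2$ they are $U_2$ and $U_1\omega_2$. The links are read off in the same way.
\end{proof}

\subsection{The core and twisted Chern classes}\label{sec:core}

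We enlarge $H(\Sigma_0)$ to the orbifold cohomology of Borisov, Chen and Smith \cite{BCS}. Let $\mathcal R$ be the vector space with basis $[u]$, $u\in P$. For a vector $\rho$ of $\Sigma_0$, set $x_\rho[u]=[u+\rho]$ if $u$ and $\rho$ lie in a common cone, and $x_\rho[u]=0$ otherwise. The \emph{core} $\HH$ is the quotient of $\mathcal R$ by the span of the elements $\sum_\rho\theta(\rho)x_\rho[u]$.

Let $\mathrm{Box}$ be the set of $\beta\in P$ whose coordinates in the smallest cone $\sigma_\beta$ containing $\beta$ are all less than $1$. Separating integer and fractional parts of coordinates gives
\[
\HH=\bigoplus_{\beta\in\mathrm{Box}}H(\Sigma_0/\sigma_\beta)\,[\beta].
\]
The dimension of $\HH$ is the sum of the lattice indices of the maximal cones.

In types $G_2$ and $F_4$ the cones \eqref{eq:cones} are unimodular, so $\HH=H(\Sigma_0)$, of dimension $6$ and $8\cdot24=192$ respectively. In type $E_n$ the three cones have indices $3,2,2$, so
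\begin{equation}\label{eq:dim}
\dim\HH=3\,|W\omega_2|+2^n|W\omega_1|=1944,\ 17856,\ 604800\qquad(n=6,7,8).
\end{equation}
The nonzero elements of $\mathrm{Box}$ are the translates of $\omega_2$, $2\omega_2$, $\omega_1+\omega_2$ and $\omega_3$. Their cones $\sigma_\beta$ are $U_n$, $U_n$, $U_{n-1}\cup\{\omega_1\}$ and $U'$. Their stabilizers and links agree, respectively, with those of the summands
\[
(A,j)=(U_n,1),\quad(U_n,2),\quad(U_{n-1},2),\quad(U',1)
\]
of \eqref{eq:iota}. Identifying the corresponding summands, we rewrite \eqref{eq:iota} in all five types as an isomorphism of $W$-modules
\begin{equation}\label{eq:iota2}
\iota:\ \HH\oplus\bigoplus_A\bigoplus_{j\in J_A}\Ind_{W_A}^W\,x_A^j\,H(\Delta_{\Phi_A})\ \longrightarrow\ H(\Delta_\Phi).
\end{equation}

Let $K$ be the field of convergent Puiseux series in $\eta$, with $\val\eta=1$. Let $\TT=\operatorname{Hom}(P,K^\times)$, and write $\xi^u$ for the value of $\xi\in\TT$ at $u\in P$. Consider the invariant Laurent polynomial
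\[
F(\xi)=F_0(\xi)+\eta\sum_{c\in W\gamma}\xi^c,\qquad F_0(\xi)=\sum_{v\in W\omega}\xi^v .
\]
A critical point $\xi$ of $F$ is \emph{admissible} if $\val\xi^v\ge-1$ for all $v\in W\omega$ and $\val\xi^c\ge-2$ for all $c\in W\gamma$.

\begin{defi}
The \emph{twisted Chern class} of $\xi\in\TT$ is
\begin{equation}\label{eq:u}
u_\xi=\prod_{v\in W\omega}\frac1{1-\xi^vx_v}\ \prod_{c\in W\gamma}\frac1{1-\eta\,\xi^cx_c}\ \sum_{\beta\in\mathrm{Box}}\xi^\beta[\beta]\ \in\ \HH\otimes K .
\end{equation}
\end{defi}

The variables act nilpotently, so the geometric series are finite. Clearly $w\,u_\xi=u_{w\xi}$ for $w\in W$.

\begin{lem}\label{lem:indep}
The twisted Chern classes of distinct admissible critical points are linearly independent.
\end{lem}

\begin{proof}
Let $\psi$ be the function that is linear on each cone of $\Sigma_0$ and equals $1+\delta$ on $W\omega$ and $2+\delta$ on $W\gamma$. It is obtained from $1+\delta$ times the gauge function of $Q$ by lowering the values on $W\gamma$ by $\delta$. So it is strictly convex on $\Sigma_0$ for a small rational $\delta>0$, which we fix. Thus
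\[
d(u,\rho)=\psi(u)+\psi(\rho)-\psi(u+\rho)\ge0,
\]
with equality exactly when $u$ and $\rho$ lie in a common cone.

For admissible $\xi$, define $\phi_\xi:P\to K$ by $\phi_\xi(u)=\eta^{\psi(u)}\xi^u$. Then $\val\phi_\xi(\rho)\ge\delta$ for every vector $\rho$ of $\Sigma_0$. Hence $\val\phi_\xi(u)\to\infty$ as $u\to\infty$. Since $\sum_\rho\eta^{\psi(\rho)}\xi^\rho=\eta^{1+\delta}F(\xi)$ and $\xi$ is critical, the function $\phi=\phi_\xi$ satisfies
\begin{equation}\label{eq:rel}
\sum_\rho\theta(\rho)\,\eta^{d(u,\rho)}\phi(u+\rho)=0\qquad(u\in P,\ \theta\in V^*).
\end{equation}
The sum $\sum_u\phi_\xi(u)[u]$ has finitely many nonzero terms in $\HH\otimes K$. It is the image of $u_\xi$ under the automorphism that multiplies the degree $i$ part of the summand $\beta$ by $\eta^{\psi(\beta)+(1+\delta)i}$. Distinct characters are linearly independent. So it suffices to show that $\sum_u\phi(u)[u]\ne0$ for every nonzero $K$-linear combination $\phi$ of the functions $\phi_\xi$.

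Scale $\phi$ so that the minimum valuation of its values is $0$. Its reduction $\phi_0:P\to\CC$ is nonzero and finitely supported. Reducing \eqref{eq:rel} shows that the functional $[u]\mapsto\phi_0(u)$ on $\mathcal R$ kills the relations defining $\HH$.

Suppose that $\sum_u\phi_0(u)[u]$ lies in the span of these relations. The relations are real, so the complex conjugate of this vector lies in the span too. Applying the functional gives $\sum_u|\phi_0(u)|^2=0$, a contradiction. Therefore $\sum_u\phi(u)[u]$ has nonzero reduction in $\HH$.
\end{proof}

\subsection{The critical points}\label{sec:crit}

We now list $\dim\HH$ admissible critical points, using two standard facts. First, the stabilizer $W_\xi$ of $\xi\in\TT$ is generated by the reflections $s_\alpha$ with $\xi^\alpha=1$, because $\TT$ is a maximal torus of a simply connected group \cite{Stb}. Second, if a subgroup $G\le W$ fixes $\xi$, then $dF(\xi)$ is $G$-invariant. So $\xi$ is critical as soon as it is critical for the restriction of $F$ to the fixed locus of $G$.

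\medskip\noindent
\emph{(a) Vertices of the alcove.} For each vertex $x$ of the fundamental alcove, take the point $\xi^u=e^{2\pi i\langle u,x\rangle}$. Its stabilizer is the Weyl group of the extended Dynkin diagram with one node deleted. This group has full rank, so $\xi$ is critical. We obtain $n+1$ orbits, of the following sizes.
\[
\begin{array}{ll}
G_2:\ 1,2,3;&F_4:\ 1,3,12,24,32;\\
E_6:\ 1,1,1,36,36,36,240;\quad&E_7:\ 1,1,63,63,72,672,672,2520;\\
\multicolumn{2}{l}{E_8:\ 1,120,135,1920,2240,8640,15120,48384,80640.}
\end{array}
\]

\medskip\noindent
\emph{(b) Points on curves.} Each row of Table \ref{tab:curves} describes a curve $\xi^u=\zeta^uq^{\langle u,\lambda\rangle}$. Here $\zeta=1$, except in the two starred rows. In the starred row of $E_7$ we take $\zeta^u=(-1)^{\langle u,2\omega_7\rangle}$, and in that of $E_8$ we take $\zeta^u=(-1)^{\langle u,\alpha_7\rangle}$. We write $c_k=q^k+q^{-k}$, so that
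\[
c_2=c_1^2-2,\qquad c_3=c_1^3-3c_1,\qquad c_4=c_1^4-4c_1^2+2 .
\]
The coefficients in the third column count the vectors $v\in W\omega$ by the value of $\langle v,\lambda\rangle$, with the signs $\zeta^v$. Constant terms are omitted in types $F_4$ and $E_8$.

\begin{table}[ht]
\[
\begin{array}{c|c|l|l|c|r}
\Phi&\lambda&F_0\text{ on the curve}&\text{critical at}&W_\xi&\text{orbit sizes}\\\hline
F_4&\omega_4^\vee&8c_1+c_2&c_1=-4&B_3&24\\\hline
E_6&3\omega_6&q^4+16q+10q^{-2}&q^3=-5&D_5&3\times27\\
&3\omega_5&2q^5+10q^2+10q^{-1}+5q^{-4}&q^3=-2&A_4A_1&3\times216\\\hline
E_7&2\omega_7&27c_1+c_3&c_1^2=-8&E_6&2\times56\\
&\omega_6&20+16c_1+2c_2&c_1=-4&D_5A_1&756\\
&\omega_6{}^*&-20-16c_1-2c_2&c_1=-4&D_5A_1&756\\\hline
E_8&\omega_8&56c_1+c_2&c_1=-28&E_7&240\\
&\omega_8{}^*&8c_1+c_2&c_1=-4&D_6A_1&15120\\
&\omega_1&64c_1+14c_2&c_1=-16/7&D_7&2160\\
&\omega_7&54c_1+27c_2+2c_3&c_1=-8&E_6A_1&6720\\
&\omega_2&56c_1+28c_2+8c_3&c_1=-4/3&A_7&17280\\
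&\omega_6&48c_1+30c_2+16c_3+3c_4&c_1=-3&D_5A_2&60480\\
&\omega_3&42c_1+35c_2+14c_3+7c_4&c_1=-1/2&A_6A_1&69120
\end{array}
\]
\caption{Critical points on curves.}\label{tab:curves}
\end{table}

Each listed value of $q$ is a simple zero of the derivative of $F_0$ along the curve. By the implicit function theorem it extends to a power series $q(\eta)$ at which $F$ is critical along the curve. No listed value is a root of unity. So the roots with $\xi^\alpha=1$ are those with $\langle\alpha,\lambda\rangle=0$ and $\zeta^\alpha=1$, which gives the stated stabilizer. The stabilizer has rank $n-1$, so the curve is a component of its fixed locus, and $\xi$ is critical on $\TT$.

Orbits with the same stabilizer type are separated by the value of $F_0$ at $\eta=0$. These values are $9q$ and $9q^{-4}$ in the two rows of $E_6$. They are $16c_1$, $-16$ and $16$ in the three rows of $E_7$.

\medskip\noindent
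\emph{(c) Three more orbits in type $E_7$.} Let $\zeta$ be a point of (a) with stabilizer $W(A_7)=\mathfrak S_8$. Use coordinates $t_1,\dots,t_8$ with sum zero. The vectors of $W\omega$ are $\pm(t_k+t_l)$, and $\zeta$ takes the opposite values $i$ and $-i$ on these two families. The roots are the $t_k-t_l$, on which $\zeta$ is $1$, and the sums of four distinct coordinates, on which $\zeta$ is $-1$. With $p_r=\sum_kt_k^r$ we get
\[
F(\zeta e^t)=\text{constant}\pm\tfrac{4i}3\,p_3-2\eta\,p_2+O(t^5)+\eta\,O(t^4).
\]
For $k=1,2,3$, restrict to the line $t=\tau(8-k,\dots,8-k,-k,\dots,-k)$ fixed by $\mathfrak S_k\times\mathfrak S_{8-k}$. On this line $p_2=8k(8-k)\tau^2$ and $p_3=(8-2k)\tau p_2$. Apply the implicit function theorem to $\tau^{-1}dF/d\tau$. It gives a critical point with
\[
\tau=\mp\frac{i\eta}{8-2k}+O(\eta^2),
\]
whose stabilizer is $\mathfrak S_k\times\mathfrak S_{8-k}$. The three orbits have $72(8+28+56)=6624$ points in total.

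\medskip\noindent
\emph{(d) Points attached to cross-polytopes.} Let $r=n-1$. Write the vertices of the standard cross-polytope facet as $\gamma/2\pm e_k$ for $k\in[r]$, and let $h$ be the linear form equal to $1$ on this facet. Then $h<1$ on the other vertices of $Q$, and $h<2$ on $W\gamma\setminus\{\gamma\}$.

Substitute $\xi^u=\eta^{-h(u)}z^u$, and put $a_k=z^{\gamma/2+e_k}$ and $s=z^\gamma$. Then
\[
\eta F=s+\sum_{k=1}^r\Big(a_k+\frac s{a_k}\Big)+(\text{terms with positive powers of }\eta).
\]
The critical points of the leading part are given by
\[
a_k=\varepsilon_ka,\qquad s=a^2,\qquad a=-\sum_k\varepsilon_k,
\]
one for each sign vector $\varepsilon\in\{\pm1\}^r$ with positive sum. They are nondegenerate. Indeed, the Hessian in the variables $a_k$ is nondegenerate, and eliminating these variables leaves the function $a^2+2a\sum_k\varepsilon_k$ of $a$.

By the indices computed in Section \ref{sec:core}, the map $z\mapsto(a_1,\dots,a_r,s)$ has degree $1$ in type $F_4$ and degree $2$ in type $E_n$. Each solution $z$ extends uniquely to a critical point of $F$. We obtain $4,32,44,128$ points in types $F_4,E_6,E_7,E_8$. Points attached to different facets have different valuations, so they are distinct.

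Suppose that $\varepsilon$ has $k$ minus signs. The root $e_l\pm e_m$ takes the value $\varepsilon_l\varepsilon_m$ at $z$. So the stabilizer has type $C_k\times C_{r-k}$ in type $F_4$, and type $D_k\times D_{r-k}$ in type $E_n$. There is one orbit for each $k<r/2$, except that $k=0$ gives two orbits in type $E_n$.

\medskip
Let $Z_\Phi$ be the union of the orbits in (a)--(d).

\begin{prop}\label{prop:core}
The classes $u_\xi$, $\xi\in Z_\Phi$, form a basis of $\HH\otimes K$. They specialize to a basis of $\HH$ for every sufficiently small real $\eta>0$.
\end{prop}

\begin{proof}
The points in (a)--(c) have valuation zero, and their stabilizer types distinguish the three families. The points in (d) have nonzero valuation, and they are admissible by the inequalities for $h$. So all the points are distinct and admissible. Their numbers are as follows.
\[
\begin{array}{c|rrrr|r|c}
&\text{(a)}&\text{(b)}&\text{(c)}&\text{(d)}&\text{total}&\text{orbits}\\\hline
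G_2&6&&&&6&3\\
F_4&72&24&&4\cdot24&192&8\\
E_6&351&729&&32\cdot27&1944&17\\
E_7&4064&1624&6624&44\cdot126&17856&19\\
E_8&157200&171120&&128\cdot2160&604800&21
\end{array}
\]
In each type the total is $\dim\HH$; see \eqref{eq:dim} for $E_n$. Lemma \ref{lem:indep} shows that we have a basis. Its determinant is a nonzero convergent Puiseux series, so it does not vanish for small $\eta>0$.
\end{proof}

\begin{rem}\label{rem:generic}
One need not solve for the critical points exactly. Each orbit representative $\xi$ lies on a component $Y$ of the fixed locus of $W_\xi$. This component is determined by the data above, and it is a torsion translate of a subtorus of dimension at most two. Let each representative vary in its $Y$. The determinant of the classes \eqref{eq:u} is then a Laurent polynomial with algebraic coefficients in $\eta$ and the coordinates on the $Y$'s. By Proposition \ref{prop:core} it is nonzero. So any algebraically independent values of these parameters give a basis in closed form, for example $e^{\sqrt2},e^{\sqrt3},e^{\sqrt5},\dots$
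\end{rem}

\subsection{Back to codes}

For classical $\Phi$ we have already defined $\C(\Phi)$ and a basis vector $b(c)$ for each code $c$. In type $A$ it is Liao's monomial, in types $B$ and $C$ it is $\mu(c)$, and in type $D$ it is $\pi_*\mu(c)$. For reducible root systems we take products. The empty root system has one code.

\begin{defi}
For exceptional $\Phi$, define recursively
\[
\C(\Phi)=Z_\Phi\ \sqcup\ \bigsqcup_A\,W\times_{W_A}\big(J_A\times\C(\Phi_A)\big),
\]
where $A$ runs over the rows of Table \ref{tab:moves}. Thus a code is either a point $\xi\in Z_\Phi$, or a face of $Q$ together with an exponent and a code of smaller rank. Using \eqref{eq:iota2}, put
\[
b(\xi)=\iota(u_\xi),\qquad b(w,j,c')=w\,\iota\big(x_A^j\,b(c')\big).
\]
\end{defi}

\begin{thm}\label{thm:main}
Let $\Phi$ be an irreducible root system, and let $\eta>0$ be sufficiently small. Then $c\mapsto b(c)$ is a $W$-equivariant bijection from $\C(\Phi)$ to a basis of $H^*(X_\Phi;\CC)$.
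\begin{enumerate}
\item If $\Phi$ is classical, the basis is rational, homogeneous and independent of $\eta$.
\item If $\Phi$ is $G_2,F_4,E_6,E_7$ or $E_8$, then $W$ permutes no homogeneous basis. Our basis is rational and homogeneous outside $3,8,17,19$ or $38$ of its $2^n$ orbits, respectively.
\end{enumerate}
\end{thm}

\begin{proof}
The classical cases are Liao's theorem, Proposition \ref{prop:B} and Theorem \ref{thm:D}. For the exceptional cases, combine \eqref{eq:iota2}, Proposition \ref{prop:core} and induction on the rank. The negative statement is Proposition \ref{prop:no}.

The only exceptional $\Phi_A$ in Table \ref{tab:moves} is $E_6$. It occurs in type $E_8$, for one orbit of faces and one exponent. This adds $17$ orbits to the $21$ of the core. The total number of orbits is $\dim H(\Delta_\Phi)^W=2^n$, as one also checks from the tables.
\end{proof}

\begin{exa}
In type $G_2$ the basis consists of the six exceptional divisors and the pullbacks of the six classes $\prod_v(1-\xi^vx_v)^{-1}$. Here $v$ runs over the short roots and $\xi$ over the points of (a). No parameter occurs. In type $E_6$, the core and the successive moves contribute
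\[
1944+3\cdot72+2\cdot432+3\cdot2\cdot216+2\cdot2\cdot1080+2\cdot12\cdot720+120\cdot216=51840=|W|
\]
codes.
\end{exa}

An action on a fan is \emph{proper} if every element stabilizing a cone fixes it pointwise. The dichotomy in Theorem \ref{thm:main} persists for all such actions, with no assumption of smoothness or projectivity.

\begin{cor}\label{cor:proper}
Let an irreducible Weyl group $W$ act properly on a fan $\Sigma$ in its reflection representation. Then $H^*(X_\Sigma;\Q)$ has a homogeneous basis permuted by $W$ if and only if $W$ is classical.
\end{cor}

\begin{proof}
Necessity is Proposition \ref{prop:no}. For the converse, suppose a reflecting hyperplane meets the relative interior of a cone. Then the reflection stabilizes the cone, so the hyperplane contains it. Hence $\Sigma$ refines $\Delta=\Delta_\Phi$.

For a proper action, the graded trace of $w$ on $H(\Sigma)$ is
\[
h(\Sigma^w;t)\,\det(1-tw\mid V/V^w),
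\]
where $\Sigma^w$ is the fixed subfan and $h$ is the $h$-polynomial \cite[Theorem 1.4]{Ste94}. By \cite[Theorem 3.2 and Corollary 4.7]{Sta},
\[
h(\Sigma^w;t)=\sum_{\sigma\in\Delta^w}\ell_\sigma(t)\,h\big((\Delta/\sigma)^w;t\big).
\]
Here $\ell_\sigma(t)$ is the local $h$-polynomial of the subdivision of $\sigma$, and it has nonnegative integer coefficients. Apply the trace formula also to each $\Delta/\sigma$. We obtain the identity of graded characters
\[
H(\Sigma)=\sum_\sigma\ell_\sigma(t)\,\Ind_{W_\sigma}^WH(\Delta/\sigma),
\]
where $\sigma$ runs over the faces of the fundamental chamber. If $W$ is classical, each $\Delta/\sigma$ is a product of classical Weyl fans. Theorem \ref{thm:main}(1) then applies to every term.
\end{proof}

\section{Further work}

Our construction follows one pattern in all types, but its verification is type by type. In types $F_4$ and $E_n$ the core vectors are complex and depend on a parameter. We have not found a rational formula for them that is free of parameters, nor a uniform proof that $|Z_\Phi|=\dim\HH$. We also do not settle Stanley's ungraded question for proper actions of arbitrary finite groups. Lemma \ref{lem:indep} concerns orbifold cohomology, and above we could supply the extra summands from the blow-ups and flips. A general simplicial fan offers no such supply.

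\end{document}
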